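\documentclass[11pt,leqno]{amsart}
\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\allowdisplaybreaks
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\Op}{\operatorname{Op}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $H=-\Delta+V$ on $\R^n$, $n>4$. For real potentials in a scale invariant class, we prove that the wave operators are bounded on $L^p$, $1\le p\le\infty$, if and only if every zero energy eigenfunction lies in $L^{p'}$. The class contains every $V$ with $\la x\ra^{\frac12+}V\in H^{\frac{n-3}2}$, every symbol of order less than $-2$, and every $V$ that obeys Yajima's Fourier condition with half of its usual weight and no pointwise decay. On bounded energy intervals the same criterion holds without smoothness if $|V(x)|\les\la x\ra^{-\beta}$ with $\beta>\frac{n+1}2$. Examples show that these decay exponents cannot be lowered.
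\end{abstract}

\title[Wave operators for scaling-critical potentials]{\textit{The $L^p$ boundedness of wave operators for scaling-critical potentials with threshold eigenvalues}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $H_0=-\Delta$ and $H=H_0+V$ act on $L^2(\R^n)$, where $n>4$ and $V\in L^{n/2}(\R^n)$ is real-valued. Both operators are self-adjoint on $H^2(\R^n)$. The wave operators
$$
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}
$$
exist and are asymptotically complete, \cite{IS}. Through the intertwining identity
\begin{equation}\label{intertwine}
f(H)P_{ac}(H)=W_\pm f(H_0)W_\pm^*,
\end{equation}
their $L^p$ bounds carry estimates for $H_0$ over to $H$. We write $\ker H$ for the zero energy eigenspace, and call an operator bounded on $L^p$ if it obeys an $L^p$ estimate on $L^2\cap L^p$.

The $L^p$ theory begins with Yajima, \cite{Y1}, who obtained the full range $1\le p\le\infty$ when zero energy is regular. With a zero eigenvalue, the range $\frac n{n-2}<p<\frac n2$ is due to Yajima and Finco--Yajima, \cite{Y2,FY}, and was extended to $1<p<\frac n2$ in \cite{Y3}. Goldberg and Green, \cite{GG}, proved boundedness for $1\le p<\frac n2$. They reached $p<n$ when $\int V\phi=0$ for all $\phi\in\ker H$, and $p<\infty$ when the first moments of $V\phi$ vanish as well. Their hypotheses are $|V(x)|\les\la x\ra^{-\beta}$ with $\beta>n+3$ ($\beta>16$ if $n=6$), together with Yajima's condition
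\begin{equation}\label{Yaj}
\cF\big(\la\cdot\ra^{2\sigma}V\big)\in L^{n_*}\quad\text{for some }\sigma>\frac1{n_*},\qquad n_*=\frac{n-1}{n-2}.
\end{equation}
Yajima showed in \cite{Y3} that the moment conditions are necessary. Erdo\u{g}an, Green and LaMaster, \cite{EGL}, gave a sufficient condition for $p=\infty$. Most recently, Cheng, Miao and Yao, \cite{CMY}, determined the exact range of $p$ for the low energy part of $W_\pm$ when $\beta>n+4$, and found that $p=\infty$ is governed by the harmonic second moments. Their result passes to the full operators under \eqref{Yaj}.

The range of $p$ is therefore known for rapidly decaying potentials. Scaling, however, suggests that decay just beyond $|x|^{-2}$ should suffice, and the counterexamples in \cite{GV,EGG} suggest that $\frac{n-3}2$ derivatives should. We prove the complete classification at this level. For $U\in L^1(\R^n)$, $t\in\R$ and $\omega\in S^{n-1}$, set
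\begin{equation}\label{ell}
\ell_U(t,\omega)=\frac i{(2\pi)^n}\int_0^\infty e^{ist}\,\hat U(s\omega)s^{n-2}\,ds,\qquad
\|U\|_*=\sup_\Pi\|\ell_{U\one_\Pi}\|_{L^1(\R\times S^{n-1})}.
\end{equation}
The integral is a distribution in $t$, and $\Pi$ runs over all open half-spaces and $\R^n$ itself. We will see that $\|\ell_U\|_1$ is comparable to the $L^\infty$ operator norm of the first Born term. Let $\cX$ be the class of limits in the Lorentz space $L^{n/2,1}$ of sequences of real $C_c^\infty$ functions that are Cauchy for $\|\cdot\|_*$. Both norms are invariant under $V\mapsto\lambda^2V(\lambda x+x_0)$.

\begin{theorem}\label{thm:main}
Let $n>4$, $V\in\cX$ and $1\le p\le\infty$. The wave operators $W_\pm$ are bounded on $L^p(\R^n)$ if and only if
$$
\ker H\subset L^{p'}(\R^n).
$$
This inclusion always holds when $p<\frac n2$. A real potential belongs to $\cX$ if it satisfies any one of the following conditions.
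\begin{enumerate}[i)]
\item $\cF(\la\cdot\ra^{\sigma}V)\in L^{n_*}$ for some $\sigma>\frac1{n_*}$.
\item $\la x\ra^\sigma V\in H^{\frac{n-3}2}$ for some $\sigma>\frac12$.
\item $|\partial^\alpha V(x)|\les\la x\ra^{-2-\eps-|\alpha|}$ for some $\eps>0$ and all $|\alpha|\le\lceil\frac{n-3}2\rceil$.
\end{enumerate}
\end{theorem}

By i), the pointwise decay hypothesis can be deleted from the theorem of \cite{GG}, and the weight in \eqref{Yaj} can be halved. At bounded energies no smoothness is needed.

\begin{theorem}\label{thm:low}
Let $n>4$ and let $V$ be real, with $\la x\ra^\sigma V\in L^2$ for some $\sigma>\frac12$ and $V\in L^q$ for some $q>\frac n2$. This holds if $|V(x)|\les\la x\ra^{-\beta}$ with $\beta>\frac{n+1}2$. Let $\chi\in C_c^\infty(\R)$ be real and equal to one near zero, and let $1\le p\le\infty$. Then $W_\pm\chi(H_0)$ is bounded on $L^p$ if and only if $\ker H\subset L^{p'}$.
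\end{theorem}

For $n>4$ this replaces $\beta>n+4$ in \cite{CMY} by $\beta>\frac{n+1}2$. The criterion takes its familiar form when $V$ decays pointwise. We say that $(M_k)$ holds if $\int YV\phi\,dx=0$ for all $\phi\in\ker H$ and all harmonic polynomials $Y$ of degree at most $k$.

\begin{corollary}\label{cor:moments}
In either theorem, assume also that $|V(x)|\les\la x\ra^{-\beta}$ for some $\beta>2$. Then boundedness on $L^p$ is equivalent to $(M_0)$ if $\frac n2\le p<n$, to $(M_1)$ if $n\le p<\infty$, and to $(M_2)$ if $p=\infty$. The moments of each degree converge absolutely once those of lower degree vanish.
\end{corollary}

None of the decay exponents above can be lowered.

\begin{theorem}\label{thm:sharp}
Let $n>4$, $\delta>0$, and let $\chi$ be as in Theorem~\ref{thm:low}. There are smooth real potentials of each of the following kinds for which $H$ has no eigenvalues.
\begin{enumerate}[i)]
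\item $|V(x)|\les\la x\ra^{-\frac{n+1}2+\delta}$, $\cF(\la\cdot\ra^{\frac1{n_*}-\delta}V)\in L^{n_*}$, and $\la x\ra^{\frac12-\delta}V\in H^s$ for all $s$, but $W_\pm\chi(H_0)$ and $W_\pm$ are unbounded on $L^\infty$.
\item $|\partial^\alpha V(x)|\les\la x\ra^{-2-|\alpha|}$ for all $\alpha$, but $W_\pm$ is unbounded on $L^1$ or on $L^\infty$.
\end{enumerate}
\end{theorem}

The number of derivatives in Theorem~\ref{thm:main}\,ii) is also optimal, by the high energy counterexamples of \cite{GV,EGG} with compactly supported $V\in C^\alpha$, $\alpha<\frac{n-3}2$. Conversely, \eqref{intertwine} now gives
$$
\|e^{itH}P_{ac}(H)\|_{L^1\to L^\infty}\les|t|^{-n/2}
$$
in every dimension $n>4$, whenever $\la x\ra^{\frac12+}V\in H^{\frac{n-3}2}$ and $\ker H\subset L^1$. To our knowledge, in these dimensions the estimate was known at or near this regularity only for $n=5,7$, \cite{CCV,EG}. We do not decide the borderline $\beta=\frac{n+1}2$, and we do not treat $n\le4$.

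The proof starts from Yajima's formula for the first Born term as an average of reflections, \cite{Y1}, which we iterate in the equation of Friedrichs, \cite{Fr}. The key point is that only one half-space cutoff survives each step, so the norm $\|\cdot\|_*$ controls every Born term. Superpositions of isometries, scale invariant hypotheses and Wiener-type inversion were brought to this subject, for $n=3$, by Beceanu and Schlag, \cite{Bec,BS1,BS2}. At bounded energies we write $H$ as a finite rank perturbation of an operator whose Born series converges. A zero eigenvalue is then the kernel of a finite matrix, and we estimate its contribution through integral kernels, in the spirit of \cite{GG}. A finite rank obstruction to boundedness was identified for rapidly decaying $V$ in \cite{Y3,CMY}, and finite rank perturbations of $H_0$ itself are studied in \cite{CHSW}.

Section~\ref{sec:born} sums the Born series and handles high energies. Section~\ref{sec:low} treats bounded energies and proves Theorems~\ref{thm:main} and \ref{thm:low}. The integral estimates used in those sections are proved in Section~\ref{sec:int}, and Section~\ref{sec:sharp} contains the examples.

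\section{The Born series}\label{sec:born}

Complex conjugation exchanges $W_+$ and $W_-$, so we consider only $W=W_-$. We use $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and $(u\otimes w)f=\la f,w\ra u$. The Wiener algebra is $\cA=\cF L^1(\R^n)$. For an isometry $\gamma$ of $\R^n$, let $\gamma^*f=f\circ\gamma$.

Put $r=\frac{2n}{n-4}$. A potential in $L^{n/2}$ maps $L^r$ to $L^2$, and $\|e^{-isH_0}f\|_r\les\la s\ra^{-2}$ for Schwartz $f$. For bounded $S:L^r\to L^2$ we may therefore define
$$
\Gamma(S)f=i\int_{-\infty}^0e^{isH_0}Se^{-isH_0}f\,ds,\qquad f\in\mathcal S(\R^n).
$$
Note that $\Gamma(S\gamma^*)=\Gamma(S)\gamma^*$, and likewise for smooth cutoffs $m(H_0)$ in place of $\gamma^*$.

\begin{lemma}\label{lem:unique}
Let $V'$ be the sum of a real potential in $L^{n/2}$ and a symmetric finite rank operator with kernel in $C_c^\infty$. Let $m$ or $1-m$ belong to $C_c^\infty(\R)$. If $T$ is bounded on $L^2$ and $L^r$ and $T+\Gamma(V'T)=m(H_0)$, then $T=W'm(H_0)$, where $W'$ is the wave operator for $H_0+V'$.
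\end{lemma}

\begin{proof}
For $f\in\mathcal S$, the function $u(t)=Te^{-itH_0}f$ is $C^1$ in $L^2$, continuous in $L^r$, and satisfies
$$
u(t)=e^{-itH_0}m(H_0)f-i\int_{-\infty}^te^{-i(t-s)H_0}V'u(s)\,ds.
$$
Hence $u(t)\in H^2$ and $u(t)=e^{-it(H_0+V')}Tf$. The integral tends to zero in $L^2$ as $t\to-\infty$.
\end{proof}

For $\tau=(t,\omega)\in\R\times S^{n-1}$, let $\Pi_\tau=\{x\cdot\omega>t\}$, and let $\gamma_\tau x=x-2(x\cdot\omega-t)\omega$ be the reflection in its boundary. The following is Yajima's formula.

\begin{lemma}\label{lem:refl}
If $U\in\mathcal S$, or if $U\in L^{n/2}$ has compact support and $\ell_U\in L^1$, then
\begin{equation}\label{refl}
\Gamma(U)=\int\ell_U(\tau)\,\one_{\Pi_\tau}\gamma_\tau^*\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
Let $U\in\mathcal S$. Insert the Fourier inversion formula for $U$, and use
$$
e^{isH_0}e^{i\eta\cdot x}e^{-isH_0}f(x)=e^{i\eta\cdot x+is|\eta|^2}f(x+2s\eta).
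$$
The integral in $(s,\eta)$ converges absolutely, because $|\eta|^{-1}\hat U\in L^1$. Write $\eta=|\eta|\omega$ and substitute $t=x\cdot\omega+s|\eta|$ to obtain \eqref{refl}. In the second case, convolve $U$ with a radial mollifier. This convolves $\ell_U$ in $t$ with an approximate identity, so both sides converge.
\end{proof}

For fixed $x$ the map $\tau\mapsto\gamma_\tau x$ is injective on $\{t<x\cdot\omega\}$. Thus $\|\Gamma(U)\|_{L^\infty\to L^\infty}=\sup_x\int_{t<x\cdot\omega}|\ell_U|\,d\tau$, which lies between $\frac12\|\ell_U\|_1$ and $\|\ell_U\|_1$.

\begin{lemma}\label{lem:half}
If $U$ is supported in a ball of radius $\rho$, then
$$
\|U\|_*+\|U\|_{L^{n/2,1}}\les\min\Big(\rho^{1/n_*}\|\hat U\|_{n_*},\ \rho^{1/2}\|U\|_{\dot H^{(n-3)/2}}\Big).
$$
Consequently each of the conditions i)--iii) in Theorem~\ref{thm:main} implies $V\in\cX$.
\end{lemma}

The proof is postponed to Section~\ref{sec:int}. We prove the two main theorems together, calling the hypothesis $V\in\cX$ \emph{Case A} and the hypothesis of Theorem~\ref{thm:low} \emph{Case B}. In Case B we may take $q<\infty$. In both cases $V\in L^{n/2,1}$.

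An \emph{atom} is an operator $b\gamma^*$ with $\gamma$ an isometry. In Case A we require $b=\one_\Pi$ with $\Pi$ as in \eqref{ell}. In Case B we allow any measurable $b$ with $|b|\le1$. Let $\cU$ be the closure of the absolutely convex hull of the atoms in the weak operator topology on $L^2$, and let $\cW$ be the Banach space with unit ball $\cU$. We use three facts about this space.
\begin{enumerate}[(a)]
\item If $T\in\cU$, then $T$ and $T^*$ are contractions on every $L^p$.
\item By the Hahn--Banach theorem, an integral of atoms against a finite measure lies in $\cW$, with norm at most the total variation. Also $\|T\gamma^*\|_\cW=\|T\|_\cW$ and $\|Tm(D)\|_\cW\le\|m\|_\cA\|T\|_\cW$.
\item Bounds in $\cW$ for maps built from $T\mapsto\Gamma(V'T)$ and right multiplications need only be checked on atoms. Indeed $\cU$ is metrizable. If $T_k\to T$ in $\cU$, then $T_k\to T$ weakly on $L^r$ too, and $\Gamma(V'T_k)\to\Gamma(V'T)$ on pairs of Schwartz functions by dominated convergence.
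\end{enumerate}

In Case A, the identity $\Gamma(U\one_\Pi\gamma^*)=\Gamma(U\one_\Pi)\gamma^*$ and Lemma~\ref{lem:refl} give
\begin{equation}\label{key}
\|\Gamma(UT)\|_\cW\le\|U\|_*\|T\|_\cW,\qquad U\in C_c^\infty.
\end{equation}
So for $V\in\cX$ the map $\cK T=\Gamma(VT)$ is bounded on $\cW$, and it is the norm limit of the corresponding maps for real $C_c^\infty$ potentials. In Case B the next lemma, also proved in Section~\ref{sec:int}, takes the place of \eqref{key}.

\begin{lemma}\label{lem:rough}
In Case B, for each $\chi\in C_c^\infty(\R)$,
$$
\|\Gamma(U)\chi(H_0)\|_\cW\les\|\la x\ra^\sigma U\|_2+\|U\|_q.
$$
For bounded $U$ supported in a fixed ball, the right side may be replaced by $\|U\|_{W^{-1,2n}}$.
\end{lemma}

Since the first bound is stable under multiplying $U$ by $b$, it also controls the norm of $T\mapsto\Gamma(UT)\chi(H_0)$ on $\cW$.

Let $Z=\cF L^{n_*}$ in Case A and $Z=W^{-1,2n}$ in Case B. In both cases
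\begin{equation}\label{Z}
\|\Gamma(U)\chi(H_0)\|_\cW\les\|U\|_Z\quad\text{for bounded $U$ supported in a fixed ball.}
\end{equation}
Moreover, for $\zeta\in C_c^\infty$ the set of all $\zeta b$, with $b$ the coefficient of an atom, is precompact in $Z$. In Case B this is Rellich's theorem. In Case A the set is precompact in $L^2=\cF L^2$. It is bounded in $\cF L^s$ for $1<s<n_*$, because multiplication by $\one_\Pi$ acts on the Fourier side through a directional Hilbert transform. H\"older's inequality then gives precompactness in $\cF L^{n_*}$. The same argument shows that $\tau\mapsto\zeta\one_{\Pi_\tau}$ is continuous in $Z$.

\begin{prop}\label{prop:high}
Let $V\in\cX$, and let $\theta\in C_c^\infty(-2,2)$ equal one on $[-1,1]$. Put $\Theta_L=1-\theta(H_0/L)$. For large $L$, the operator $W\Theta_L$ is bounded on $L^p$ for all $1\le p\le\infty$.
\end{prop}

\begin{proof}
We claim that the norm of $\cK_L:T\mapsto(-\cK)^{n+1}(T)\Theta_L$ on $\cW$ tends to zero as $L\to\infty$. Granting this, put
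$$
T=\sum_{k=0}^n(-\cK)^k(1-\cK_L)^{-1}\Theta_{4L}\in\cW.
$$
Since $\Theta_{4L}\Theta_L=\Theta_{4L}$, we have $T+\cK T=\Theta_{4L}$. Lemma~\ref{lem:unique} gives $T=W\Theta_{4L}$, as required.

Right multiplication by $\Theta_L$ is bounded uniformly in $L$, so it suffices to prove the claim for $V\in C_c^\infty$. Writing $\Pi_j=\Pi_{\tau_j}$ for $j\ge1$, we iterate \eqref{refl}:
$$
\cK^{n+1}(\one_{\Pi_0}\gamma^*)=\int\prod_{j=1}^{n+1}\ell_{V\one_{\Pi_{j-1}}}(\tau_j)\ \one_{\Pi_{n+1}}\gamma_{\tau_{n+1}}^*\cdots\gamma_{\tau_1}^*\gamma^*\,d\tau_1\cdots d\tau_{n+1}.
$$
By Lemma~\ref{lem:half} and precompactness in $Z$, the map $\Pi\mapsto\ell_{V\one_\Pi}\in L^1$ is uniformly approximated by Borel maps that take finitely many values. Substitute such a map in each factor. The error is small in $\cW$, uniformly in $\Pi_0$ and $\gamma$. What remains is a sum of operators
$$
T'S_n\cdots S_1\gamma^*,\qquad S_j=\int g_j(\tau)\gamma_\tau^*\,d\tau,
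$$
where $T'\in\cW$ and $g_j\in L^1$ come from a finite list independent of $\Pi_0$ and $\gamma$.

Let $O_j=\gamma_{(0,\omega_j)}$. Then
$$
\gamma_{\tau_1}\cdots\gamma_{\tau_n}x=O_1\cdots O_nx+2\sum_{j=1}^nt_j\,O_1\cdots O_{j-1}\omega_j.
$$
The $j$th vector in the sum differs from $\omega_j$ by a combination of $\omega_1,\dots,\omega_{j-1}$. These vectors therefore form a basis for almost every $\vec\omega=(\omega_1,\dots,\omega_n)$. Integrating first in $t_1,\dots,t_n$, we get
$$
S_n\cdots S_1=\int(O_1\cdots O_n)^*m_{\vec\omega}(D)\,d\vec\omega,\qquad\int\|m_{\vec\omega}\|_\cA\,d\vec\omega\le\prod_j\|g_j\|_1.
$$
For each $m\in\cA$, the product $(1-\theta(|\xi|^2/L))m$ tends to zero in $\cA$. Since $\gamma^*$ commutes with $\Theta_L$, dominated convergence proves the claim.
\end{proof}

At bounded energies, the Born series converges once a finite rank operator is removed from $V$. Let $2^*=\frac{2n}{n-2}$ and $2_*=\frac{2n}{n+2}$. By \cite{KRS}, the free resolvent $R_0(z)$ is bounded from $L^{2_*}$ to $L^{2^*}$, uniformly in $z$. It is strongly continuous up to the real axis from either side, as one sees on $C_c^\infty$ by dominated convergence.

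\begin{prop}\label{prop:reduce}
Assume Case A or B. Let $\Lambda\ge1$, and let $\chi_0\in C_c^\infty(-2\Lambda,2\Lambda)$ be real and equal to one on $[-\Lambda,\Lambda]$. There is an operator $F=\sum_{j=1}^m\eps_j\,a_j\otimes a_j$, with $\eps_j=\pm1$ and real $a_j\in C_c^\infty$, such that $V_1=V-F$ has the following properties.
\begin{enumerate}[i)]
\item $\|R_0(z)V_1\|_{L^{2^*}\to L^{2^*}}\le\frac12$ for $|z|\le3\Lambda$.
\item The wave operator $W_1$ for $H_1=H_0+V_1$ satisfies $W_1\chi_0(H_0)\in\cW$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\chi_1,\chi_2\in C_c^\infty(\R)$ with $\chi_j=1$ on the support of $\chi_{j-1}$. Choose a real $V_c\in C_c^\infty$ so close to $V$ that $R_0(z)(V-V_c)$ has norm at most $\frac14$ on $L^{2^*}$, and $T\mapsto\Gamma((V-V_c)T)\chi_1(H_0)$ has norm at most $\frac14$ on $\cW$.

Let $J_\delta$ be convolution with a real, even $C_c^\infty$ mollifier. The kernel of $J_\delta V_cJ_\delta$ is real, symmetric and in $C_c^\infty$, so it is a limit in $C_c^\infty$ of kernels of the form allowed for $F$. We obtain a sequence $F_k$ of that form such that $S_k=V_c-F_k\to0$ strongly on $L^{2_*}$ and on $Z$, hence uniformly on compact subsets. Also $S_k=\zeta S_k\zeta$ for a fixed $\zeta\in C_c^\infty$.

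The functions $\zeta R_0(z)g$ with $\|g\|_{2_*}\le1$ and $|z|\le3\Lambda$ are bounded in $W^{2,2_*}$ by elliptic regularity. They form a precompact subset of $L^{2_*}$. Thus $S_kR_0(z)\to0$ in norm on $L^{2_*}$, uniformly in $z$. By duality, i) holds with $F=F_k$ for large $k$.

For ii), let $b\gamma^*$ be an atom. We have $S_kb\chi_1(H_0)f(x)=\int U_y(x)f(x+y)\,dy$, where
$$
U_y(x)=(2\pi)^{-n}\int e^{-i(x+y)\cdot\xi}\,\big[S_k(be^{i\xi\cdot(\cdot)})\big](x)\,\chi_1(|\xi|^2)\,d\xi.
$$
These functions are supported in a fixed ball. Integration by parts in $\xi$ gives
$$
\|U_y\|_Z\les\la y\ra^{-n-1}\sup\big\{\|S_k(\zeta x^\alpha be^{i\xi\cdot x})\|_Z:\ |\alpha|\le n+1,\ |\xi|^2\in\operatorname{supp}\chi_1\big\}.
$$
The supremum tends to zero uniformly in $b$, by precompactness in $Z$. Translations commute with $H_0$, so \eqref{Z} gives
$$
\|\Gamma(S_kb\gamma^*)\chi_1(H_0)\|_\cW\le\int\|\Gamma(U_y)\chi_2(H_0)\|_\cW\,dy\to0
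$$
uniformly over atoms. For large $k$, the map $\cK_1T=\Gamma(V_1T)\chi_1(H_0)$ therefore has norm at most $\frac12$. The operator $T=\sum_j(-\cK_1)^j\chi_0(H_0)$ satisfies $T\chi_1(H_0)=T$, so $T+\Gamma(V_1T)=\chi_0(H_0)$. Now apply Lemma~\ref{lem:unique}.
\end{proof}

\section{Bounded energies and the zero eigenvalue}\label{sec:low}

In this section we prove the following, in both Case A and Case B.

\begin{prop}\label{prop:low}
Let $\chi\in C_c^\infty(\R)$ be real and equal to one near zero. The space $\ker H$ has a finite basis $\phi_1,\dots,\phi_d$, and $\phi_j\in L^s$ for all $\frac n{n-2}<s\le\infty$. There are $w_1,\dots,w_d\in L^2$ such that
\begin{enumerate}[i)]
\item $W\chi(H_0)$ is bounded on $L^1$;
\item $W\chi(H_0)+\sum_j\phi_j\otimes w_j$ is bounded on $L^\infty$;
\item for $1\le s\le2$, all the $w_j$ lie in $L^s$ if and only if $\ker H\subset L^s$.
\end{enumerate}
\end{prop}

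Fix $\Lambda\ge1$ with $\operatorname{supp}\chi\subset(-\Lambda,\Lambda)$, and apply Proposition~\ref{prop:reduce}. Put $T_0=W_1\chi_0(H_0)$, so that $T_0$ and $T_0^*$ are bounded on every $L^p$. Write $F=A\eps A^*$, where $Ac=\sum c_ja_j$ for $c\in\C^m$ and $\eps=\operatorname{diag}(\eps_j)$.

For $|z|\le3\Lambda$, the resolvent $R_1(z)=(1+R_0(z)V_1)^{-1}R_0(z)$ of $H_1$ is uniformly bounded from $L^{2_*}$ to $L^{2^*}$ and strongly continuous up to the real axis. We write $R_j^+(\lambda^2)=R_j(\lambda^2+i0)$. The bound shows that $|V|^{1/2}$ and $A^*$ are Kato smooth on $(-2\Lambda,2\Lambda)$ for both $H_0$ and $H_1$. Hence $W_1$ is complete on that interval, \cite[Theorems XIII.30 and XIII.31]{RS}, and $T_0T_0^*=\chi_0^2(H_1)$.

For $a=Ac$, put $\tilde a=T_0^*a\in L^1\cap L^\infty$. The intertwining identity for $W_1$ gives
\begin{equation}\label{transplant}
R_1(z)a=T_0R_0(z)\tilde a+h(z),\qquad h(z)=(1-\chi_0^2(H_1))R_1(z)a.
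\end{equation}

\begin{lemma}\label{lem:h}
The function $h$ is analytic in $|z|<\Lambda$ with values in $L^1\cap L^\infty$.
\end{lemma}

\begin{proof}
It is analytic in $L^2$ by the spectral theorem. Let $|z|\le\Lambda$ be non-real and $u=R_1(z)a$. We first show that $\|u\|_1+\|u\|_\infty\les|\operatorname{Im}z|^{-N}$ for some $N$. Such a bound holds in $L^2$, and for the $L^1$ norm of the convolution kernel of $R_0(z)$. The identity $u=R_0(z)(a-V_1u)$ then lets us increase $\frac1p$ by $\frac2n$ at a time. Interpolating before the last step, we reach $p=1$.

For $L^\infty$, note that $L^{n/2,1}$ lies in the Kato class. For large $\kappa$, the operator $(H+\kappa)^{-1}$ thus maps $L^p$ to $L^s$ whenever $0\le\frac1p-\frac1s<\frac2n$, \cite[Section B.2]{Sim}. Iterating $u=(H+\kappa)^{-1}(a+Fu+(\kappa+z)u)$, we reach $p=\infty$.

Since $h(z)=(1-T_0T_0^*)u$, the same bounds hold for $h$. On the circle $|z|=\rho<\Lambda$ we have $|z^2-\rho^2|=2\rho|\operatorname{Im}z|$. Apply the maximum principle to $(z^2-\rho^2)^N\la h(z),g\ra$ with $g\in C_c^\infty$. It shows that $h$ is locally bounded in $L^1\cap L^\infty$, and Cauchy's estimates finish the proof.
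\end{proof}

Set $\Psi(\lambda)=R_1^+(\lambda^2)A$, a row of functions of $x$. We expand $\Psi(\lambda)=\Psi(0)+\lambda^2\Psi_1+E(\lambda)$, where
\begin{equation}\label{expand}
\Psi(0)c=T_0H_0^{-1}\tilde a+h(0),\qquad\Psi_1c=T_0H_0^{-2}\tilde a+h'(0).
\end{equation}
The operators $H_0^{-1}$ and $H_0^{-2}$ are convolutions with multiples of $|x|^{2-n}$ and $|x|^{4-n}$. Thus $\Psi_1c\in L^\infty$, and $\phi=\Psi(0)c$ lies in $L^s$ for $\frac n{n-2}<s\le\infty$. In particular $\phi\in L^2\cap L^r$. It follows that $\phi\in H^2$, that $H_1\phi=a$, and that
\begin{equation}\label{Tphi}
T_0^*\phi=H_0^{-1}\tilde a.
\end{equation}

Write $\Op(u)f(x)=(2\pi)^{-n}\int u(x,\xi)\hat f(\xi)\,d\xi$. A function of $\lambda$ is regarded as a function of $\xi$ through $\lambda=|\xi|$. Let $\eta$ be smooth, radial and supported in $\frac12\le|\xi|\le2$, with $\sum_\mu\eta(\xi/\mu)=1$ for $\xi\ne0$ when $\mu$ runs over the dyadic numbers. The next estimate is proved in Section~\ref{sec:int}.

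\begin{lemma}\label{lem:dyadic}
Let $\tilde\chi\in C_c^\infty(-\Lambda,\Lambda)$ and $\tilde\chi_\mu(\xi)=\tilde\chi(|\xi|^2)\eta(\xi/\mu)$. Then
$$
\|\Op(\Psi\tilde\chi_\mu)\|_{L^1\to L^1}+\|\Op(E\tilde\chi_\mu)\|_{L^\infty\to L^\infty}\les\mu^3.
$$
\end{lemma}

The singularity of $W$ at zero energy is carried by the matrix $M(\lambda)=\eps+A^*\Psi(\lambda)$. The matrix $M(0)$ is real and symmetric. Let $P$ be the orthogonal projection onto $\ker M(0)$.

\begin{lemma}\label{lem:matrix}
The matrix $M(\lambda)$ is invertible for $0<\lambda^2<\Lambda$, and $\Psi(0)$ maps $\ker M(0)$ bijectively onto $\ker H$. There is a real $\chi_\flat\in C_c^\infty(\R)$, equal to one near zero, such that
\begin{equation}\label{inverse}
\chi(\lambda^2)M(\lambda)^{-1}=\lambda^{-2}\chi_\flat(\lambda^2)PB(\xi)P+C(\xi).
\end{equation}
Here $C\in\cA$ has compact support. The matrix $B$ acts on $\ker M(0)$, and both $B$ and $B^{-1}$ agree with matrices over $\cA$ on the support of $\chi_\flat(|\xi|^2)$.
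\end{lemma}

\begin{proof}
The maps $c\mapsto u=\Psi(\lambda)c$ and $u\mapsto c=-\eps A^*u$ are mutually inverse between $\ker M(\lambda)$ and
$$
\{u\in L^{2^*}:\ u+R_0^+(\lambda^2)Vu=0\}.
$$
For real $V\in L^{n/2}$ and $\lambda>0$ this space is trivial, because $H$ has no positive eigenvalues or resonances; see \cite[Lemma 1.3]{Miz}, and also \cite{IJ,IS}. For $\lambda=0$ it contains $\ker H$. Its elements have the form $\Psi(0)c\in H^2$, so it equals $\ker H$.

Next write $M(\lambda)=M(0)+\lambda^2M_1(\lambda)$, so that $M_1=A^*\Psi_1+\lambda^{-2}A^*E$. Pairing the $L^\infty$ bound of Lemma~\ref{lem:dyadic} with $a_j\in L^1$ gives $\|\tilde\chi_\mu A^*E\|_\cA\les\mu^3$. Hence $\|\lambda^{-2}\tilde\chi_\mu A^*E\|_\cA\les\mu$, which is summable. So $M_1$ belongs locally to $\cA$ in $|\xi|^2<\Lambda$, and $M_1(0)=A^*\Psi_1$. By \eqref{expand} and \eqref{Tphi}, with $\phi=\Psi(0)c$,
$$
\la M_1(0)c,c\ra=\|T_0^*\phi\|_2^2+\la(1-\chi_0^2(H_1))\phi,\phi\ra=\|\phi\|_2^2.
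$$
Thus $PM_1(0)P$ is invertible on $\ker M(0)$.

By Wiener's lemma, the inverse of an invertible matrix that is locally in $\cA$ is locally in $\cA$. This applies to $M$ away from $\xi=0$. Near $\xi=0$, let $Q=1-P$. The lemma applies to $G=(QMQ)^{-1}$ on the range of $Q$, and to
$$
B=\big(PM_1P-\lambda^2PM_1GM_1P\big)^{-1}
$$
on the range of $P$. The Schur complement formula reads
$$
M^{-1}=G+\lambda^{-2}(P-\lambda^2GM_1P)\,B\,(P-\lambda^2PM_1G).
$$
So $M^{-1}-\lambda^{-2}PBP$ is locally in $\cA$ near zero. Taking $\chi_\flat$ with small support gives \eqref{inverse}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Let $v(\xi)\in\C^m$ have the entries $\overline{\cF(T_0^*a_j)(\xi)}$, which lie in $\cA$. Suppose that $\hat f\in C_c^\infty(\{0<|\xi|^2<\Lambda\})$. The chain rule for wave operators and Duhamel's formula give
\begin{align*}
Wf&=T_0f-i\int_{-\infty}^0e^{isH}A\eps A^*T_0e^{-isH_0}f\,ds\\
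&=T_0f-\lim_{\delta\downarrow0}\,(2\pi)^{-n}\int(H-|\xi|^2-i\delta)^{-1}A\eps\,v(\xi)\hat f(\xi)\,d\xi.
\end{align*}
The resolvent identity gives $(H-z)^{-1}A\eps=R_1(z)A(\eps+A^*R_1(z)A)^{-1}$. By Lemma~\ref{lem:matrix} we may pass to the limit in $L^{2^*}$, and we obtain $Wf=T_0f-\Op(\Psi M^{-1}v)f$.

Take $\tilde\chi=1$ on the support of $\chi$. Summing over $\mu$, with strong convergence in $L^2$, we have
\begin{equation}\label{Wsum}
W\chi(H_0)=T_0\chi(H_0)-\sum_\mu\Op\big(\Psi\tilde\chi_\mu(\lambda^{-2}m_1+m_2)\big).
\end{equation}
Here $m_1=\chi_\flat PBPv$ and $m_2=Cv$ lie in $\cA$ and have compact support. Only dyadic $\mu\les1$ occur. On the support of $\tilde\chi_\mu$, the multiplier $\lambda^{-2}m_1+m_2$ agrees with a function of norm $O(\mu^{-2})$ in $\cA$. By Lemma~\ref{lem:dyadic}, the $\mu$th term has norm $O(\mu)$ on $L^1$. This proves i).

For ii), insert $\Psi=\Psi(0)+\lambda^2\Psi_1+E$ in \eqref{Wsum}. The terms containing $E$ have norm $O(\mu)$ on $L^\infty$. The symbol $\Psi(0)m_2+\Psi_1(m_1+\lambda^2m_2)$ is a finite sum of products of a bounded function of $x$ and an element of $\cA$, so its operator is bounded on $L^\infty$. Only $\lambda^{-2}\Psi(0)m_1$ remains.

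Let $c_1,\dots,c_d$ be a real orthonormal basis of $\ker M(0)$, and put $\phi_j=\Psi(0)c_j$. These functions form a basis of $\ker H$ and have the stated integrability. By \eqref{Tphi}, $c_k\cdot v=|\xi|^2\,\overline{\cF(T_0^*\phi_k)}$. Therefore
\begin{equation}\label{wj}
\Op(\lambda^{-2}\Psi(0)m_1)=\sum_j\phi_j\otimes w_j,\qquad
\hat w_j=\chi_\flat(|\xi|^2)\sum_k\overline{B_{jk}}\ \cF(T_0^*\phi_k).
\end{equation}
Clearly $w_j\in L^2$, and ii) follows.

For iii), the properties of $B$ show that all the $w_j$ lie in $L^s$ exactly when all the $\chi_\flat(H_0)T_0^*\phi_k$ do. By \eqref{Tphi}, and because $(1-\chi_\flat(|\xi|^2))|\xi|^{-2}\in\cA$, we have $(1-\chi_\flat(H_0))T_0^*\phi_k\in L^1\cap L^\infty$. So the condition is equivalent to $T_0^*\phi_k\in L^s$ for all $k$. Finally, $\phi_k-T_0T_0^*\phi_k\in L^1\cap L^\infty$ by \eqref{expand} and \eqref{Tphi}. Hence $T_0^*\phi_k\in L^s$ if and only if $\phi_k\in L^s$.
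\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:low}]
If $1\le p\le2$, then $\ker H\subset L^{p'}$, and $W\chi(H_0)$ is bounded on $L^p$ by Proposition~\ref{prop:low}\,i) and interpolation with $L^2$.

Let $2\le p\le\infty$. The operator in Proposition~\ref{prop:low}\,ii) is bounded on $L^2$ and $L^\infty$, hence on $L^p$. The $\phi_j$ are linearly independent elements of $L^p$. So $W\chi(H_0)$ is bounded on $L^p$ if and only if all the $w_j$ lie in $L^{p'}$, that is, if and only if $\ker H\subset L^{p'}$. This inclusion is automatic when $p'>\frac n{n-2}$, or $p<\frac n2$.

This proves Theorem~\ref{thm:low}. For Theorem~\ref{thm:main}, take $\chi=\theta(\cdot/L)$ and add Proposition~\ref{prop:high}. The sufficient conditions for $V\in\cX$ are part of Lemma~\ref{lem:half}.
\end{proof}

\begin{rmk}
By \eqref{Tphi} and \eqref{wj}, $w_j\in L^{\frac n{n-2},\infty}$. Real interpolation then shows that for $V\in\cX$ the wave operators are always bounded on $L^{n/2,1}$.
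\end{rmk}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
Let $\phi\in\ker H$, so that $\phi=-H_0^{-1}V\phi$. By \cite[Lemma 2.1]{GG}, $|\phi(x)|\les\la x\ra^{2-n}$. Suppose that $|V\phi|\les\la x\ra^{-n-s}$ for a non-integer $s>0$. Taylor expansion of $|x-y|^{2-n}$ in $|y|<|x|/2$, with direct estimates elsewhere, gives the multipole expansion
$$
\phi(x)=\sum_{0\le k<s}|x|^{2-n-2k}Y_k(x)+O(|x|^{2-n-s}).
$$
Here $Y_k$ is a homogeneous harmonic polynomial of degree $k$. It vanishes exactly when $V\phi$ is orthogonal to all such polynomials.

If every term in the sum vanishes, we may repeat the argument with $s$ increased by almost $\beta-2$. Thus, if the harmonic moments of degree less than $k$ vanish, those of degree $k$ converge absolutely, and
$$
\phi=|x|^{2-n-2k}Y_k+O(|x|^{2-n-k-\delta})
$$
for some $\delta>0$. When $Y_k\ne0$, it follows that $\phi\in L^{p'}$ if and only if $p'(n-2+k)>n$. For $k=0,1,2$ this means $p<\frac n2$, $p<n$ and $p<\infty$ respectively. If $Y_0=Y_1=Y_2=0$, then $\phi\in L^1$.
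\end{proof}

\section{Integral estimates}\label{sec:int}

\subsection{Proof of Lemma~\ref{lem:half}}

By scaling and translation we may assume that $U$ is supported in the unit ball. The $L^{n/2,1}$ bounds follow from $\cF L^{n_*}\subset L^{n-1}$ and $\dot H^{(n-3)/2}\subset L^{2n/3}$.

Put $u=U\one_\Pi$ and $g_\omega(s)=\one_{s>0}\,s^{n-2}\hat u(s\omega)$, which is locally Lipschitz in $s$. For $1<p\le2$, the H\"older and Hausdorff--Young inequalities give
\begin{equation}\label{HY}
\|\ell_u\|_1\les\int_{S^{n-1}}\|\la t\ra\ell_u(\cdot,\omega)\|_{L^{p'}(\R)}\,d\omega\les\int_{S^{n-1}}\big(\|g_\omega\|_p+\|g_\omega'\|_p\big)\,d\omega.
\end{equation}

First take $p=n_*$, following \cite{Y1}. Since $(n-2)n_*=n-1$, the right side is bounded by
$$
\|\hat u\|_{n_*}+\|\nabla\hat u\|_{n_*}+\||\eta|^{-1}\hat u\|_{n_*}.
$$
The support condition implies $\|\nabla\hat u\|_{n_*}+\|\hat u\|_\infty\les\|\hat u\|_{n_*}$, and $|\eta|^{-1}$ is locally in $L^{n_*}$. Finally $\|\hat u\|_{n_*}\les\|\hat U\|_{n_*}$, by the boundedness of the Hilbert transform. This proves the first bound.

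For the second, take $p=2$. The function $u$ is not smooth across $\partial\Pi$, so we arrange to use only tangential derivatives. Let a prime on a vector denote its component parallel to $\partial\Pi$, or to any fixed hyperplane if $\Pi=\R^n$. The function $|\omega'|^{3-n}$ is integrable on $S^{n-1}$. By the Cauchy--Schwarz inequality in \eqref{HY},
\begin{align*}
\|\ell_u\|_1^2&\les\int_{S^{n-1}}|\omega'|^{n-3}\big(\|g_\omega\|_2^2+\|\partial_sg_\omega\|_2^2\big)\,d\omega\\
&\les\int_{\R^n}|\eta'|^{n-3}\big(|\hat u|^2+|\nabla\hat u|^2+|\eta|^{-2}|\hat u|^2\big)\,d\eta\\
&\les\|\la D'\ra^{\frac{n-3}2}u\|_2^2+\sum_j\|\la D'\ra^{\frac{n-3}2}x_ju\|_2^2.
\end{align*}
The last step uses $n\ge5$. Since $\la D'\ra$ commutes with $\one_\Pi$, we may replace $u$ by $U$. The result is at most a constant times $\|U\|_{H^{(n-3)/2}}^2$, and this norm is comparable to the homogeneous one for functions supported in the unit ball.

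Now let $\{\zeta_j\}_{j\ge0}$ be a smooth dyadic partition of unity, with $\zeta_j$ supported where $\la x\ra\approx2^j$. The three conditions of Theorem~\ref{thm:main} give, respectively,
$$
\|\widehat{\zeta_jV}\|_{n_*}\les2^{-j\sigma},\qquad
\|\zeta_jV\|_{H^{(n-3)/2}}\les2^{-j\sigma},\qquad
\|\zeta_jV\|_{\dot H^{(n-3)/2}}\les2^{-j(\frac12+\eps)}.
$$
In each case the bounds just proved are summable in $j$. Mollifying the partial sums of $\sum\zeta_jV$ shows that $V\in\cX$. \qed

\subsection{Proof of Lemma~\ref{lem:rough}}

Choose $\psi\in C_c^\infty(\R^n)$ with $\psi(\eta)=1$ whenever $|\eta|\le4|\xi|+1$ for some $\xi$ with $|\xi|^2\in\operatorname{supp}\chi$. Split $U=U_1+U_2$, where $U_1=\psi(D)U$. Applying Lemmas~\ref{lem:refl} and \ref{lem:half} to each $\zeta_jU_1$, we get
$$
\|\Gamma(U_1)\|_\cW\les\|\la x\ra^\sigma U_1\|_{H^{(n-3)/2}}\les\|\la x\ra^\sigma U\|_2.
$$
If $U$ is supported in a fixed ball, the middle term is also bounded by $\|U\|_{W^{-1,2n}}$.

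For $U_2$, the time integral defining $\Gamma$ produces the factor $(|\xi+\eta|^2-|\xi|^2)^{-1}$, which is nonsingular on the relevant frequencies. Write
$$
\frac{(1-\psi(\eta))\chi(|\xi|^2)}{|\eta|^2+2\xi\cdot\eta}=\int m_y(\eta)e^{iy\cdot\xi}\,dy.
$$
For Schwartz $U$ this gives
$$
\Gamma(U_2)\chi(H_0)f(x)=\int[m_y(D)U](x)\,f(x+y)\,dy,
$$
which is an integral of atoms. The symbols $\la y\ra^{n+1}m_y$ are bounded in the class $S^{-2}$. So the convolution kernels of $m_y(D)$ and $\la D\ra m_y(D)$ are bounded by $\la y\ra^{-n-1}\la x\ra^{-N}$ times $|x|^{2-n}$ and $|x|^{1-n}$ respectively. H\"older's inequality yields
$$
\|m_y(D)U\|_\infty\les\la y\ra^{-n-1}\min\big(\|U\|_q,\|U\|_{W^{-1,2n}}\big).
$$
The formula extends to all admissible $U$ by density, and integration in $y$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:dyadic}}

We treat the two terms of \eqref{transplant} separately. By Lemma~\ref{lem:h}, $h(|\xi|^2)$ is a smooth function of $\xi$ with values in $L^1\cap L^\infty$. After integration by parts, the kernel of $\Op(h\tilde\chi_\mu)$ has $L^1_x$ norm $O(\mu^n)$, uniformly in $y$. If the first two Taylor terms of $h$ are subtracted, the kernel is $O(\mu^{4+n}\la\mu y\ra^{-n-1})$, uniformly in $x$. These contributions are $O(\mu^n)$ on $L^1$ and $O(\mu^4)$ on $L^\infty$.

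For the other term, let $R_0^+(\lambda^2,x)=\lambda^{n-2}g(\lambda|x|)$ be the free resolvent kernel. Let $G_0$ and $G_1$ be the kernels of $H_0^{-1}$ and $H_0^{-2}$. We use two standard facts about Hankel functions, valid for $n\ge5$. For $\rho\ge\frac12$, the function $e^{-i\rho}g(\rho)$ is a symbol of order $\frac{1-n}2$. For $\rho\le2$,
$$
|\partial_\rho^j(g-G_0-G_1)(\rho)|\les\rho^{5-n-j},\qquad j\ge0.
$$
Define
$$
k_\mu(x,y)=(2\pi)^{-n}\int R_0^+(|\xi|^2,x)\,\eta(\xi/\mu)\,e^{-iy\cdot\xi}\,d\xi.
$$
Define $\tilde k_\mu$ in the same way, with $R_0^+(|\xi|^2,x)-G_0(x)-|\xi|^2G_1(x)$ in place of $R_0^+(|\xi|^2,x)$. Then $k_\mu(x,y)=\mu^{2n-2}k_1(\mu x,\mu y)$, and likewise for $\tilde k_\mu$.

If $|x|\le1$, integration by parts in $\xi$ gives
$$
|k_1|\les|x|^{2-n}\la y\ra^{-N},\qquad|\tilde k_1|\les|x|^{5-n}\la y\ra^{-N}.
$$
If $|x|\ge1$, use polar coordinates. The angular integral equals $\sum_\pm e^{\pm i\lambda|y|}b_\pm(\lambda|y|)$, where $b_\pm$ are symbols of order $\frac{1-n}2$. Integration by parts in $\lambda$ gives
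$$
|k_1|\les|x|^{\frac{1-n}2}\la y\ra^{\frac{1-n}2}\la|x|-|y|\ra^{-N},\qquad|k_1-\tilde k_1|\les\la y\ra^{-N}.
$$
The first of these bounds is uniformly integrable in $y$, and also in $x$ over $|x|\ge1$. Rescaling, we find for $\mu\les1$ that
\begin{gather*}
\sup_y\int|k_\mu(x,y)|\,dx\les\mu^{n-2}\les\mu^3,\\
\int|\tilde k_\mu(x,y)|\,dy\les\mu^{n-2}\big(1+|\mu x|^{5-n}\big)\les\mu^3\big(1+|x|^{5-n}\big).
\end{gather*}
The operators to be estimated come from these kernels by convolving in $x$ with $\tilde a\in L^1\cap L^\infty$, and then composing with $T_0$ on the left and $\tilde\chi(H_0)$ on the right. Since $1+|x|^{5-n}\in L^1+L^\infty$, both bounds follow. \qed

\section{Sharpness of the decay conditions}\label{sec:sharp}

As in \cite{GV}, the main example comes from the first Born term. We pass to the full operator by using analyticity in the coupling constant.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
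For i), fix $\alpha<0$ with $|\alpha|<\min(\delta,\frac12)$. Choose $\lambda_0>0$ so that $\chi=1$ near $\lambda_0^2$, and define
$$
\hat U(\eta)=(4\lambda_0^2-|\eta|^2)_+^\alpha.
$$
Then $U$ is a real multiple of $|x|^{-\frac n2-\alpha}J_{\frac n2+\alpha}(2\lambda_0|x|)$. It is $O(\la x\ra^{-\frac{n+1}2-\alpha})$, as are all of its derivatives. Also $\hat U\in W^{s,n_*}$ for $s<\alpha+\frac1{n_*}$. So every real multiple of $U$ satisfies the three size conditions in i).

The decay exponent exceeds $2$, so Kato's theory \cite{Ka} applies to $H_0+wU$ for complex $w$ in some disc $|w|\le w_0$. It provides a bounded analytic family $W(w)$ of operators on $L^2$ with $(H_0+wU)W(w)=W(w)H_0$ and $W'(0)=-\Gamma(U)$. For real $w$, $W(w)$ is the wave operator and is unitary. In particular $H_0+wU$ has no eigenvalues.

Take $\varphi\in C_c^\infty(1,2)$ with $0\le\varphi\le1$ and $\varphi\not\equiv0$. For large $R$, put
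$$
f_R(y)=e^{i\lambda_0|y|}\varphi(|y|/R),\qquad\Phi_R(w)=\big[W(w)\chi(H_0)f_R\big](0).
$$
By the intertwining relation and elliptic regularity, $W(w)\chi(H_0)$ is bounded from $L^2$ to every $H^s$, uniformly in $w$. So $\Phi_R$ is analytic and $|\Phi_R(w)|\les R^{n/2}$.

The calculation in Lemma~\ref{lem:refl} is valid pointwise for $U$, since $\la\eta\ra|\eta|^{-1}\hat U\in L^1$. Hence
$$
\Phi_R'(0)=-\int_{S^{n-1}}\int_{-\infty}^0\ell_U(t,\omega)\,[\chi(H_0)f_R](2t\omega)\,dt\,d\omega.
$$
The endpoint singularity of $\hat U$ gives $\ell_U=ce^{2i\lambda_0t}|t|^{-1-\alpha}+O(|t|^{-2-\alpha})$ as $t\to-\infty$, with $c\ne0$. By non-stationary phase, $\chi(H_0)f_R-f_R=O(R^{-N}\la y\ra^{-N})$. The oscillations of $\ell_U$ and $f_R$ cancel, and we obtain
\begin{equation}\label{lower}
|\Phi_R'(0)|\gtrsim R^{|\alpha|}.
\end{equation}

Let $0<\kappa<w_0/2$, and suppose that $W(w)\chi(H_0)$ is bounded on $L^\infty$ for every $w\in[-\kappa,\kappa]$. Its norm is a lower semicontinuous function of $w$. So there is a set of measure at least $\kappa$ in that interval on which $|\Phi_R|\le C$ for all $R$. On $[-\kappa,\kappa]$, the function $\Phi_R$ differs by $O(1)$ from its Taylor polynomial of degree
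$$
N_R=\Big\lceil\frac{n\log R}{2\log(w_0/\kappa)}\Big\rceil.
$$
The Remez inequality bounds this polynomial by $O(8^{N_R})$ on the whole interval. Markov's inequality then gives $|\Phi_R'(0)|\les_\kappa N_R^2\,8^{N_R}$. For small $\kappa$ this contradicts \eqref{lower} as $R\to\infty$. Hence $W\chi(H_0)$ is unbounded on $L^\infty$ for some $V=wU$ with $w$ real, and so is $W$.

For ii), let $u=\la x\ra^{-a}$ with $a>0$ small, and put
$$
V=\frac{\Delta u}u=-a\,\frac{n+(n-2-a)|x|^2}{\la x\ra^4}.
$$
This is a symbol of order $-2$ with $|V|\les a|x|^{-2}$. For small $a$ the wave operators are therefore unitary, \cite{Ka,KY}. If $W$ were bounded on both $L^1$ and $L^\infty$, then $e^{-tH}=We^{-tH_0}W^*$ would have norm $O(t^{-n/2s})$ from $L^s$ to $L^\infty$. But for $\frac na<s<\infty$ we have $u\in W^{2,s}$ and $Hu=0$, so $e^{-tH}u=u$ for all $t>0$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

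\bibitem{Bec} M. Beceanu, \emph{Structure of wave operators for a scaling-critical class of potentials}, Amer. J. Math. 136 (2014), 255--308.

\bibitem{BS1} M. Beceanu and W. Schlag, \emph{Structure formulas for wave operators}, Amer. J. Math. 142 (2020), 751--807.

\bibitem{BS2} M. Beceanu and W. Schlag, \emph{Structure formulas for wave operators under a small scaling invariant condition}, J. Spectr. Theory 9 (2019), 967--990.

\bibitem{CCV} F. Cardoso, C. Cuevas and G. Vodev, \emph{Dispersive estimates for the Schr\"odinger equation in dimensions four and five}, Asymptot. Anal. 62 (2009), 125--145.

\bibitem{CHSW} H. Cheng, S. Huang, A. Soffer and Z. Wu, \emph{The $L^p$ boundedness of wave operators for the Laplace operator with finite rank perturbations}, arXiv:2508.05533.

\bibitem{CMY} H. Cheng, C. Miao and X. Yao, \emph{Endpoint mapping properties of wave operators for Schr\"odinger operators in dimensions $n\ge3$}, arXiv:2610.00869.

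\bibitem{EGG} M. B. Erdo\u{g}an, M. Goldberg and W. R. Green, \emph{Counterexamples to $L^p$ boundedness of wave operators for classical and higher order Schr\"odinger operators}, J. Funct. Anal. 285 (2023); arXiv:2206.12929.

\bibitem{EG} M. B. Erdo\u{g}an and W. R. Green, \emph{Dispersive estimates for the Schr\"odinger equation for $C^{\frac{n-3}2}$ potentials in odd dimensions}, Int. Math. Res. Not. (2010), 2532--2565.

\bibitem{EGL} M. B. Erdo\u{g}an, W. R. Green and K. LaMaster, \emph{$L^p$ boundedness of wave operators for higher order Schr\"odinger operators with threshold eigenvalues}, arXiv:2506.16378.

\bibitem{FY} D. Finco and K. Yajima, \emph{The $L^p$ boundedness of wave operators for Schr\"odinger operators with threshold singularities II. Even dimensional case}, J. Math. Sci. Univ. Tokyo 13 (2006), 277--346.

\bibitem{Fr} K. O. Friedrichs, \emph{Perturbation of Spectra in Hilbert Space}, Amer. Math. Soc., 1965.

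\bibitem{GG} M. Goldberg and W. R. Green, \emph{The $L^p$ boundedness of wave operators for Schr\"odinger operators with threshold singularities}, Adv. Math. 303 (2016), 360--389; arXiv:1508.06300.

\bibitem{GV} M. Goldberg and M. Visan, \emph{A counterexample to dispersive estimates for Schr\"odinger operators in higher dimensions}, Comm. Math. Phys. 266 (2006), 211--238.

\bibitem{IJ} A. D. Ionescu and D. Jerison, \emph{On the absence of positive eigenvalues of Schr\"odinger operators with rough potentials}, Geom. Funct. Anal. 13 (2003), 1029--1081.

\bibitem{IS} A. D. Ionescu and W. Schlag, \emph{Agmon--Kato--Kuroda theorems for a large class of perturbations}, Duke Math. J. 131 (2006), 397--440.

\bibitem{Ka} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966), 258--279.

\bibitem{KY} T. Kato and K. Yajima, \emph{Some examples of smooth operators and the associated smoothing effect}, Rev. Math. Phys. 1 (1989), 481--496.

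\bibitem{KRS} C. E. Kenig, A. Ruiz and C. D. Sogge, \emph{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}, Duke Math. J. 55 (1987), 329--347.

\bibitem{Miz} H. Mizutani, \emph{Uniform Sobolev estimates for Schr\"odinger operators with scaling-critical potentials and applications}, Anal. PDE 13 (2020), 1333--1369; arXiv:1609.03253.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem{Sim} B. Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc. 7 (1982), 447--526.

\bibitem{Y1} K. Yajima, \emph{The $W^{k,p}$-continuity of wave operators for Schr\"odinger operators}, J. Math. Soc. Japan 47 (1995), 551--581.

\bibitem{Y2} K. Yajima, \emph{The $L^p$ boundedness of wave operators for Schr\"odinger operators with threshold singularities I. The odd dimensional case}, J. Math. Sci. Univ. Tokyo 13 (2006), 43--93.

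\bibitem{Y3} K. Yajima, \emph{Remarks on $L^p$-boundedness of wave operators for Schr\"odinger operators with threshold singularities}, Doc. Math. 21 (2016), 391--443.

\end{thebibliography}

\end{document}
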